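\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sect}[2]{\par\vspace{3ex}\textbf{#1.\ #2}\par\nopagebreak}
\newcommand{\para}[2]{\par\vspace{1.5ex}\textbf{#1.}\ \textsl{#2}\ }
\newcommand{\stmt}[1]{\par\vspace{1.5ex}\textbf{#1.}\ }
\newcommand{\pf}{\par\vspace{1ex}\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par}

\title{\large\bf A short proof of Kato's classification of\\
$p$-adic triangle groups of Mumford type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
We give a short proof of Kato's classification of the $p$-adic
triangle groups of Mumford type, and correct the description of some
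of the amalgams that occur in it.
\end{minipage}
\end{center}

\sect{1}{Introduction}

\para{1.1}{Uniformization and triangle groups.}
A finitely generated discrete subgroup $\Gamma$ of $\PGL(2,\C_p)$ acts
on the complement $\Omega_\Gamma\subset\PP^1$ of its limit set
$\LL_\Gamma$, and the quotient is a projective curve. For free
$\Gamma$ this is Mumford's uniformization \cite{Mum72}. When $\Gamma$
has torsion the quotient map may ramify, and the quotient is an
orbifold. Over $\C$, the orbifolds of genus zero with three marked
points are uniformized by Schwarz's triangle groups, which are
projective monodromy groups of hypergeometric equations. Andr\'e
\cite{And98,And03} developed the $p$-adic counterpart of this theory
and found the arithmetic examples, all of which have $p\le5$. Kato
\cite{Kat99} then listed all the triangle groups, arithmetic or not,
whose uniformizing space is $\Omega_\Gamma$ itself.

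Kato works with the tree spanned by the fixed points of $\Gamma$. He
computes it for each finite group from tables of cross-ratios, glues
the quotient trees by direct limits, and applies a general realization
theorem (see also \cite{Kat05}). Most of the constructions, and the
enumeration of the possible gluings for $p\le5$, are only sketched in
\cite{Kat99}. Later, van der Put and Voskuil
\cite[Theorem 5.3]{vdPV04} and Bradley \cite[Theorem 2]{Bra02}
expressed the number of branch points in terms of a graph of groups
for $\Gamma$. For a complete classification, obtained by refining
Kato's method, \cite{Bra05} refers to a manuscript of Bradley, Kato
and Voskuil. It appears to be unpublished, and we have not seen it.

\para{1.2}{Results of this paper.}
We reprove Kato's theorem without using any of this machinery.

\stmt{Definition}
A finitely generated discrete subgroup $\Gamma\subset\PGL(2,\C_p)$ is
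a \emph{triangle group of Mumford type} if
$\Gamma\backslash\Omega_\Gamma$ has genus $0$ and the quotient map has
exactly three branch points. Its \emph{index} is the unordered triple
$(e_0,e_1,e_\infty)$ of ramification indices. The group and its index
are \emph{spherical} if $1/e_0+1/e_1+1/e_\infty>1$.

\vspace{1ex}
The dihedral group $D_h$ consists of $h$ rotations, which form the
cyclic group $Z_h$, and $h$ reflections. For a reflection $s$ and a
divisor $q$ of $h$ we put $D_q(s)=\langle Z_q,s\rangle$.

\stmt{Theorem}
{\slshape {\rm(1)} There is a non-spherical triangle group of Mumford
type in $\PGL(2,\C_p)$ with a given index exactly when $p$ and the
index appear in Table~1. It is then unique up to conjugacy. In
particular there is none for $p>5$.

{\rm(2)} This group is isomorphic to the amalgam in the last column of
Table~1, formed according to the following rule. When a dihedral
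factor $D_h$ stands between two others, its amalgamated subgroups are
$D_q(s)$ and $D_{q'}(t)$, where $s,t$ are reflections generating
$D_h$. A subgroup $D_4(s)$ is embedded in $S_4$ so that $s$ is an even
permutation, and a subgroup $D_2(s)$ is embedded in the neighbouring
dihedral group so that $s$ is a rotation; likewise for $t$. In {\rm
IX}, $D_2$ lies in $A_4$.}

\begin{center}\footnotesize
{\sc Table 1} \ ($l,m,n$ are positive integers)

\vspace{1ex}
\begin{tabular}{|c|c|ll|l|}
\hline
&$p$&\multicolumn{2}{c|}{Index}&\multicolumn{1}{c|}{Group}\\
\hline\hline
I&5&$(3,3,5l)$&&$A_5*_{D_5}D_{5l}*_{D_5}A_5$\\
II&5&$(2,3,5l)$&$l\ge2$&$A_5*_{D_5}D_{5l}$\\
\hline
III&3&$(5,5,3l)$&&$A_5*_{D_3}D_{3l}*_{D_3}A_5$\\
IV&3&$(2,5,3l)$&$l\ge2$&$A_5*_{D_3}D_{3l}$\\
V&3&$(4,4,3l)$&&$S_4*_{D_3}D_{3l}*_{D_3}S_4$\\
VI&3&$(2,3l,3l)$&$l\ge2$&$A_4*_{Z_3}Z_{3l}$\\
VII&3&$(2,4,3l)$&$l\ge2$&$S_4*_{D_3}D_{3l}$\\
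VIII&3&$(4,5,3l)$&&$S_4*_{D_3}D_{3l}*_{D_3}A_5$\\
\hline
IX&2&$(5,5,2l)$&$l$ odd&$(A_5*_{A_4}A_5)*_{D_2}D_{2l}$\\
X&2&$(5,5,4l)$&&$A_5*_{A_4}S_4*_{D_4}D_{4l}*_{D_4}S_4*_{A_4}A_5$\\
XI&2&$(5,2l,4m)$&$l$ odd&$A_5*_{A_4}S_4*_{D_4}D_{4m}*_{D_2}D_{2l}$\\
XII&2&$(3,3,2l)$&$l\ge3$ odd&$A_4*_{D_2}D_{2l}$\\
XIII&2&$(3,3,4l)$&&$S_4*_{D_4}D_{4l}*_{D_4}S_4$\\
XIV&2&$(3,2l,4m)$&$l$ odd, $lm\ge2$&$S_4*_{D_4}D_{4m}*_{D_2}D_{2l}$\\
XV&2&$(3,5,2l)$&$l\ge3$ odd&$A_5*_{D_2}D_{2l}$\\
XVI&2&$(3,5,4l)$&&$A_5*_{A_4}S_4*_{D_4}D_{4l}*_{D_4}S_4$\\
XVII&2&$(2m+1,2l,2l)$&$l\ge2$&$D_{2m+1}*_{Z_2}Z_{2l}$\\
XVIII&2&$(2l,2m,2n)$&$(*)$&$D_{2l}*_{D_2}D_{2m}*_{D_2}D_{2n}$\\
\hline
\end{tabular}

\vspace{1ex}
$(*)$ \ $l$ and $n$ are odd, and at most one of $l,m,n$ equals $1$.
\end{center}

\stmt{Remarks}
(1) Part (1) is Kato's statement, with his numbering. Our condition
$(*)$ only removes the spherical triples $(2,2,2k)$, which his
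condition admits.

(2) Part (2) is Kato's statement with a correction. The gluing rules
printed in \cite{Kat99} give the wrong group in some cases where a
parameter is even. The Appendix proves this, and shows that the two
descriptions agree otherwise. The choices of embeddings that our rule
leaves open differ by automorphisms of the factors, so they do not
affect the amalgam.

(3) Put $\Lambda=\{2,6,10,\dots\}$. The indices in Table 1 are the
non-spherical members of seven families:
\begin{center}\footnotesize
\begin{tabular}{llll}
(F1)&$p=5$&$(a,b,5l)$, \ $a,b\in\{2,3\}$&I, II\\
(F2)&$p=3$&$(a,b,3l)$, \ $a,b\in\{2,4,5\}$&III--V, VII, VIII\\
(F3)&$p=3$&$(2,3l,3l)$&VI\\
(F4)&$p=2$&$(2m+1,2l,2l)$&XVII\\
(F5)&$p=2$&$(a,b,4l)$, \ $a,b\in\{3,5\}\cup\Lambda$&X, XI, XIII, XIV, XVI,\\
&&&XVIII with $m$ even\\
(F6)&$p=2$&$(a,b,c)$, \ $a,b,c\in\Lambda$&XVIII with $m$ odd\\
(F7)&$p=2$&$(a,b,c)$, \ $a,b\in\{3,5\}$, $c\in\Lambda$&IX, XII, XV
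\end{tabular}
\end{center}

\para{1.3}{Outline of the proof.}
Define the \emph{signature} $\sigma(\Gamma)$ to be the formal sum
$\sum[e]$ of the ramification indices at the branch points of
$\Omega_\Gamma\to\Gamma\backslash\Omega_\Gamma$. It lies in the free
abelian group on the symbols $[2],[3],\dots$. Our tool is the
following refinement of the formula of van der Put--Voskuil and
Bradley, which we prove by computing an Euler characteristic.

\stmt{Proposition}
{\slshape If $X$ is a $\Gamma$-tree {\rm(2.2)}, then
$$
\sigma(\Gamma)=\sum_v\sigma(\Gamma_v)-\sum_e\sigma(\Gamma_e),
$$
where $v$ and $e$ run over the vertices and the edges of $X$ modulo
$\Gamma$.}

\vspace{1ex}
The saving over \cite{Kat99} is that we never classify trees of
groups. We build a triangle group one vertex at a time and keep track
only of its three indices, which can change in very few ways. For odd
$p$ this gives the list at once (5.2). For $p=2$ one Sylow argument is
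needed in addition (5.3). The Schwarzian derivative shows that the
index determines the group (5.4). It is therefore enough to exhibit
one amalgam for each index, and all of them come from a single gluing
lemma (\S4).

\para{1.4}{Notation and conventions.}
The valuation $\nu$ of $\C_p$ is normalized by $\nu(p)=1$, and
$\zeta_n$ is a primitive $n$-th root of unity. For $n>1$ we put
$\rho(n)=\nu(\zeta_n-1)$. This equals $1/\varphi(n)$ if $n$ is a power
of $p$, and $0$ otherwise. The letters $q,q',q_0$ denote powers of $p$
greater than $1$. Stabilizers are written $\Gamma_x$.

The word ``discrete'' is used in the sense of ``discontinuous'' in
\cite[Chap.~I]{GvP80}, which is the setting in which
$\Gamma\backslash\Omega_\Gamma$ is defined. This includes the groups
with which \cite{Kat99} works, namely the discrete subgroups of
$\PGL(2,K)$ for finite extensions $K/\Q_p$. Besides Bass--Serre theory
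\cite{Ser80} and basic rigid analysis, we use only the classical facts
recalled in 2.1 and 2.2.

\sect{2}{Preliminaries}

\para{2.1}{Finite groups.}
A non-trivial finite subgroup of $\PGL(2,\C_p)$ is isomorphic to
$Z_n$, $D_n$ ($n\ge2$), $A_4$, $S_4$ or $A_5$. The ramification
indices are, respectively,
$$
(n,n),\quad(2,2,n),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
$$
Isomorphic finite subgroups are conjugate. A non-cyclic finite
subgroup has a finite normalizer, because the normalizer permutes its
ramification points and there are at least three of them. The
normalizer of $D_2$ is $S_4$.

\para{2.2}{Trees and groups.}
Let $\T$ be the real tree of closed discs
$$
x(c,r)=\{z:\nu(z-c)\ge r\}\qquad(c\in\C_p,\ r\in\R),
$$
in which $x(c,r)$ and $x(c,r')$ are at distance $|r-r'|$. The group
$\PGL(2,\C_p)$ acts on $\T$ by isometries, and every finite subgroup
has a fixed point. The points of $\PP^1(\C_p)$ are ends of $\T$, and
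$]a,b[$ is the line joining $a$ to $b$. As in \cite{Kat99}, the
\emph{mirror} $M(g)$ of an element $g\ne1$ of finite order is the line
joining its two fixed points in $\PP^1$.

A \emph{$\Gamma$-tree} is a $\Gamma$-invariant subtree $X\subset\T$,
divided into vertices and edges, on which $\Gamma$ acts simplicially
and without inversion, with finite stabilizers and finite quotient
graph. We use two standard facts \cite{GvP80,vdP92}.

\vspace{1ex}
(2.2.1) {\slshape A subgroup $\Gamma$ is finitely generated and
discrete if and only if there is a $\Gamma$-tree $X$. The set
$\LL_\Gamma$ is then compact, and is the set of ends of $X$.}

\vspace{1ex}
(2.2.2) {\slshape The quotient $\Gamma\backslash\Omega_\Gamma$ is a
smooth projective curve, whose genus is the first Betti number of
$\Gamma\backslash X$. The ramification index at $z\in\Omega_\Gamma$ is
the order of the finite group $\Gamma_z$.}

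\vspace{1ex}\noindent
(These reduce to the theory of Schottky groups on passing to a free
normal subgroup $F$ of finite index. For the genus, take
$\Gamma/F$-invariants in the canonical isomorphism between
$H_1(F\backslash X,\C_p)$ and the space of holomorphic differentials
on $F\backslash\Omega_\Gamma$.)

The first two parts of the next lemma are well known; see
\cite[2.10]{Kat99} for (1).

\stmt{2.3. Lemma}
{\slshape {\rm(1)} An element $g$ of order $n>1$ fixes exactly the
points of $\T$ at distance at most $\rho(n)$ from $M(g)$.

{\rm(2)} A finite group that fixes a segment of positive length
pointwise is cyclic, or is $D_q$, or is $A_4$ with $p=2$.

{\rm(3)} Let $G$ be a finite group that fixes $x\in\T$ and has no
non-trivial normal $p$-subgroup. Then $x$ is at distance exactly
$\rho(p)$ from the mirror of each element of order $p$ in $G$.}

\pf
(1) The map $z\mapsto\zeta_nz$ fixes $x(c,r)$ if and only if
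$r-\nu(c)\le\rho(n)$. The distance from $x(c,r)$ to $]0,\infty[$ is
$\max(0,r-\nu(c))$.

(2) After conjugation the group fixes $x(0,0)$ and $x(0,r)$ for some
$r>0$. It is then represented by integral matrices whose reductions
are invertible and triangular. The ratio of the reduced diagonal
entries is a character with values in
$\overline{\mathbb{F}}_p^{\times}$. For an element of its kernel, the
ratio of the eigenvalues is a root of unity congruent to $1$, so the
kernel is a $p$-group. Thus the group has a normal $p$-subgroup with
cyclic quotient of order prime to $p$. Among the groups of 2.1, only
the listed ones have this property.

(3) The elements of $G$ that fix some ball about $x$ pointwise form a
normal subgroup. It is a $p$-group by (1), hence trivial. Now apply
(1) again.
\qed

\sect{3}{Signatures of amalgams}

\para{3.1}{Proof of the Proposition.}
Fix $d\ge2$, and let $b_d(\Gamma)$ be the number of branch points
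whose ramification index is divisible by $d$. These numbers depend
linearly on $\sigma(\Gamma)$ and together determine it. So it suffices
to prove the formula with $b_d$ in place of $\sigma$.

Let $Y$ be the graph whose vertices (edges) are the pairs $(z,c)$,
where $z\in\PP^1(\C_p)$, $c$ is a vertex (edge) of $X$, and some
element of order $d$ in $\Gamma$ fixes both $z$ and $c$. The graph
$\Gamma\backslash Y$ has $b_d(\Gamma_c)$ cells above the class of $c$.
It is therefore finite, and
$$
\chi(\Gamma\backslash Y)=\sum_vb_d(\Gamma_v)-\sum_eb_d(\Gamma_e).
$$

Now sort the pairs by $z$. The group $\Gamma$ contains no unipotent
$u\ne1$, since $u^{p^k}\to1$. Hence the derivative at $z$ embeds
$\Gamma_z$ in $\C_p^\times$. If $z$ occurs in $Y$, then $\Gamma_z$ has
a unique subgroup $C$ of order $d$, and the part of $Y$ above $z$ is
the non-empty tree $X^C$ of points fixed by $C$. So the components of
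$\Gamma\backslash Y$ are the graphs $\Gamma_z\backslash X^C$, one for
each orbit of such points $z$.

If $z\in\Omega_\Gamma$, then $\Gamma_z$ is finite, so the component is
a tree and has $\chi=1$. There are $b_d(\Gamma)$ such components.

If $z\in\LL_\Gamma$, then $X$ contains a ray towards $z$, and this ray
eventually lies on the mirror of $C$. So $X^C$ is infinite, and hence
so is $\Gamma_z$ (compare \cite[Satz 6]{Her80}). The fundamental group
of the component is a free group and a quotient of $\Gamma_z$, so it
has rank at most $1$. It is not trivial, for otherwise the abelian
group $\Gamma_z$ would be generated by finitely many finite groups.
Thus the component has $\chi=0$.

Altogether $\chi(\Gamma\backslash Y)=b_d(\Gamma)$.
\qed

\para{3.2}{The possible changes of signature.}
By the Proposition, attaching a finite group $G$ along a subgroup $E$
adds $\sigma(G)-\sigma(E)$ to the signature. Table 2 is read off from
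2.1. It lists all proper inclusions $E\subset G$ of finite subgroups
in which $E=Z_q$ and $G$ is cyclic, or $E$ is one of the non-cyclic
groups of Lemma 2.3(2). The entry $2\to3$ means that
$\sigma(G)-\sigma(E)=[3]-[2]$, and so on.

\begin{center}\small
{\sc Table 2}

\vspace{1ex}
\begin{tabular}{|c|c|l|l|}
\hline
$p$&$E$&$G$&Change\\
\hline\hline
any&$Z_q$&$Z_{qk}$&$q,q\to qk,qk$\\
any&$D_q$&$D_{qk}$&$q\to qk$\\
5&$D_5$&$A_5$&$2\to3$\\
3&$D_3$&$S_4$; $A_5$&$2\to4$; \ $2\to5$\\
2&$D_2$&$A_4$; $S_4$; $A_5$&$2,2\to3,3$; \ $2,2\to3,4$; \ $2,2\to3,5$\\
2&$D_4$&$S_4$&$2\to3$\\
2&$A_4$&$S_4$; $A_5$&$3\to4$; \ $3\to5$\\
\hline
\end{tabular}
\end{center}

To realize amalgams we use the following form of the Klein--Maskit
combination argument. It is an easy case of the kind of criterion
found in \cite{Kat05,vdPV04}. A vertex is \emph{terminal} if it lies
on exactly one edge.

\stmt{3.3. Lemma}
{\slshape Let $X$ be a $\Gamma$-tree, $x$ a terminal vertex with edge
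$e$, and $E=\Gamma_x$. Let $G\supset E$ be a finite group fixing $x$,
and suppose that no subgroup of $G$ properly containing $E$ fixes a
segment of positive length. Then $\Gamma'=\langle\Gamma,G\rangle$ is
the amalgam $\Gamma*_EG$, and $X'=\Gamma'X$ is a $\Gamma'$-tree with
$\Gamma'\backslash X'=\Gamma\backslash X$. We have $\Gamma'_x=G$, and
the edges of $X'$ at $x$ are the $G$-translates of $e$. The vertices
of $X$ outside $\Gamma x$ keep their stabilizers and their edges.
Moreover
$$
\sigma(\Gamma')=\sigma(\Gamma)+\sigma(G)-\sigma(E).
$$}

\pf
In the graph of groups $\Gamma\backslash X$, enlarge the group at $x$
from $E$ to $G$. The new graph of groups has fundamental group
$A=\Gamma*_EG$. Its Bass--Serre tree $\widetilde X$ is a union of
copies of $X$, glued at the translates of $x$. Since $G$ fixes $x$,
the inclusion $X\subset\T$ extends to an $A$-equivariant map
$f\colon\widetilde X\to\T$.

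At a vertex of $X$ outside $\Gamma x$, the trees $\widetilde X$ and
$X$ have the same edges. At $x$ the edges of $\widetilde X$ are the
$ge$ with $g\in G/E$. If the images of $e$ and $ge$ overlap, then
$\langle E,g\rangle$ fixes their common initial segment, so $g\in E$.
Hence $f$ is locally injective, and therefore injective, $\T$ being a
tree. The kernel of $A\to\Gamma'$ then fixes $x\in\widetilde X$, so it
lies in $G$ and is trivial. The last formula follows from the
Proposition.
\qed

\vspace{1ex}
We call this operation \emph{grafting $G$ at $x$}. By Lemma 2.3(2),
the hypothesis on the subgroups of $G$ holds for the following pairs
$(E,G)$:
$$
\begin{array}{ll}
p=5:&(D_5,A_5);\\
p=3:&(Z_3,A_4),\ (D_3,S_4),\ (D_3,A_5);\\
p=2:&(Z_2,D_{2m+1}),\ (D_2,D_{2l})\text{ with $l$ odd},\ (D_4,S_4),\ (A_4,A_5).
\end{array}
$$

\sect{4}{Construction of triangle groups}

\vspace{1ex}
Each construction starts from a finite group and a finite invariant
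subtree of $\T$, suitably subdivided, and proceeds by grafting. The
quotient graph is a tree throughout, so the resulting groups have
genus $0$ by (2.2.2). Lemma 3.3 gives both their indices and their
structure as amalgams.

\para{4.1}{A tree for the dihedral group.}
Let $q$ and $q'$ divide $h$, and put $c=\zeta_{2h}$. The reflections
$s(z)=1/z$ and $t(z)=c^2/z$ generate $D_h$, whose rotations are the
maps $z\mapsto\zeta z$ with $\zeta^h=1$. Put
$$
x=x(1,\rho(q)),\qquad x'=x(c,\rho(q')).
$$
Let $X$ be the union of the $D_h$-translates of the segments from
$x(0,0)$ to $x$ and to $x'$.

The reflection $s$ fixes $x$. A rotation fixes $x$ if and only if
$\nu(\zeta-1)\ge\rho(q)$, that is, $\zeta^q=1$. So $x$ has stabilizer
$D_q(s)$, and its orbit consists of the discs $x(\zeta,\rho(q))$. In
the same way $x'$ has stabilizer $D_{q'}(t)$, and its orbit consists
of the discs $x(\zeta c,\rho(q'))$.

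Since $(\zeta c)^h=-1$, the order of $\zeta c$ is even, and for $p=2$
it is divisible by $2q$ and by $2q'$. Hence
$\nu(\zeta c-1)<\min(\rho(q),\rho(q'))$, and the discs of one orbit
are disjoint from those of the other. So $x$ and $x'$ are inequivalent
terminal vertices of $X$, and we may graft at either or both of them.

Conjugation by $z\mapsto cz$ takes $s$ to $t$, and this map takes
$x(1,r)$ to $x(c,r)$. It is therefore enough to describe the groups
that can be grafted at $x$.

\para{4.2}{$p=5$ and $p=3$.}
Take $q=q'=p$. By 2.1, $D_p(s)$ lies in a group $G\cong A_5$, and for
$p=3$ also in a group $G\cong S_4$. By Lemma 2.3(1) and (3), a fixed
point of $G$ lies on $M(s)={]1,-1[}$ at distance $\rho(p)$ from
$]0,\infty[$. So it is $x(\pm1,\rho(p))$. The map $z\mapsto-z$
centralizes $D_p(s)$, so after conjugating $G$ by it if necessary, $G$
fixes $x$.

By Table 2, grafting $G$ turns one entry $2$ of $(2,2,h)$ into $3$ if
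$p=5$, and into $4$ or $5$ if $p=3$. This gives (F1) and (F2).

\para{4.3}{$p=2$: the groups containing $D_2$.}
The group $V=D_2(s)$ consists of the maps $z\mapsto\pm z^{\pm1}$. Its
mirrors are $]0,\infty[$, $]1,-1[$ and $]i,-i[$. Since
$\nu(1-i)=\frac12$, they are disjoint. They are joined to the point
$o=x(1,\frac12)$ by three segments of length $\frac12$, which meet
pairwise only at $o$ and end at
$$
y_0=x(1,0),\qquad y_1=x(1,1),\qquad y_2=x(i,1).
$$

(a) The normalizer $N\cong S_4$ of $V$ permutes the mirrors, so it
permutes the $y_j$ and fixes $o=x(1,\rho(4))$. It contains $D_4(s)$,
and $s\in V$ is an even permutation. Its subgroup $A_4$ is transitive
on the $y_j$, with stabilizer $V$.

(b) The group generated by $V$ and an element of order $2l$ with
mirror $]1,-1[$ is a $D_{2l}$ in which $s$ is a rotation. It fixes
$y_1=x(1,\rho(2))$.

(c) Choose a group $A_5$ containing the subgroup $A_4$ of $N$, and a
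point $w$ that it fixes. By Lemma 2.3(3), $w$ is at distance $1$ from
the mirrors of $V$, so $w\ne o$. Put $w'=\tau w$ with
$\tau\in N\setminus A_4$. Then $w'$ is also fixed by an $A_5$
containing $A_4$. The segments $[o,w]$ and $[o,w']$ do not overlap,
because $N$ fixes no segment. They are fixed by $A_4$, so neither
overlaps any $[o,y_j]$. Thus the five segments from $o$ to
$y_0,y_1,y_2,w,w'$ meet pairwise only at $o$.

\para{4.4}{$p=2$: the construction.}
Start from the tree of 4.1. With $q=2$ we can graft the group (b) at
$x=y_1$, for any odd $l$. This turns an entry $2$ into $2l$.

If $4\mid h$, we can instead take $q=4$ and graft $N$ at $x=o$, which
turns an entry $2$ into $3$. The edges of the new tree at $o$ point
towards $y_0,y_1,y_2$. By (c), we can then enlarge this tree by all
translates of $[o,w]$. This makes $w$ a terminal vertex, with
stabilizer $N_w=A_4$. Grafting $A_5$ at $w$ turns the new entry $3$
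into $5$. Making these choices independently at $x$ and $x'$, we
obtain (F5) and (F6).

For (F7), start from the group $A_4$, of index $(3,3,2)$, and the
union of the five segments in (c). The vertices $w,w',y_1$ are
terminal and inequivalent, with stabilizers $A_4,A_4,V$. Graft
$D_{2l}$ with $l$ odd at $y_1$, and graft $A_5$ at none, one or both
of $w,w'$.

\para{4.5}{Starting from a cyclic group.}
Let $p$ divide $h$. Choose $G\supset Z_p$ with $G\cong A_4$ if $p=3$,
and $G\cong D_{2m+1}$ if $p=2$. By Lemma 2.3(3), a fixed point $x$ of
$G$ is at distance $\rho(p)$ from the mirror of $Z_h$. Its stabilizer
in $Z_h$ is therefore $Z_p$, by Lemma 2.3(1). Take the union of the
$Z_h$-translates of the shortest segment from $x$ to that mirror, and
graft $G$ at $x$. The signature $2[h]+\sigma(G)-2[p]$ gives (F3) and
(F4).

\vspace{1ex}
Every index in Table 1 is now realized by the amalgam stated in the
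Theorem.

\sect{5}{Proof of the theorem}

\para{5.1}{Building $\Gamma$ one vertex at a time.}
Let $\Gamma$ be a non-spherical triangle group of Mumford type, and
$X$ a $\Gamma$-tree. By (2.2.2), $\Gamma\backslash X$ is a tree, so it
lifts to a fundamental domain $T\subset X$. Some vertex of $T$ has a
non-cyclic stabilizer, for otherwise the Proposition would give an
even number of branch points. Let $v_0$ be any such vertex.

Number the other vertices of $T$ so that $v_0,\dots,v_i$ span a
subtree $T_i$ for each $i$. Put $G_i=\Gamma_{v_i}$ and
$\Delta_i=\langle G_0,\dots,G_i\rangle$. Let $E_i$ be the stabilizer
of the edge joining $v_i$ to $T_{i-1}$. Then $\Delta_iT_i$ is a
$\Delta_i$-tree with fundamental domain $T_i$ \cite[I.4]{Ser80}, so
$$
\Delta_i=\Delta_{i-1}*_{E_i}G_i,\qquad
\sigma(\Delta_i)=\sigma(\Delta_{i-1})+\sigma(G_i)-\sigma(E_i).
$$
The last of the groups $\Delta_i$ is $\Gamma$.

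A finite group has $0$, $2$ or $3$ branch points, according as it is
trivial, non-trivial cyclic, or non-cyclic. So the number of branch
points of $\Delta_i$ never decreases. It is $3$ at the beginning and
at the end. Hence it is always $3$, and $E_i$ and $G_i$ are always of
the same one of these three kinds.

Suppose that $E_i\ne G_i$ and both are cyclic. Then the order of $E_i$
is a power of $p$. Otherwise, by Lemma 2.3(1), the edge would lie on
their common mirror and be fixed by $G_i$. With Lemma 2.3(2) we
conclude:

\vspace{1ex}
{\slshape Each step with $E_i\ne G_i$ changes the index as in
Table~2.}

\vspace{1ex}\noindent
The entries that a step removes must be present before it, because
$\sigma(\Delta_i)$ has no negative coefficient.

\para{5.2}{$p$ odd.}
Suppose first that all the $E_i$ are cyclic. The only possible change
is $q,q\to qk,qk$, and it occurs at least once since $\Gamma$ is not
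spherical. So the index of $G_0$ contains an odd number $q$ twice.
This forces $G_0\cong A_4$ and $p=3$, and the index stays of the form
$(2,3l,3l)$. This is (F3).

Otherwise some edge has stabilizer $D_q$. Subdivide it and its
translates, and take its midpoint as $v_0$. The index starts as
$(2,2,q)$. A step can multiply the third entry by an integer. It can
also turn a $2$ into $3$ if $p=5$, or into $4$ or $5$ if $p=3$. The
third entry thus remains the only multiple of $p$, so the change
$q,q\to qk,qk$ never applies. We obtain (F1) or (F2). For $p>5$ the
index would stay spherical, so $p>5$ is impossible.

\para{5.3}{$p=2$.}
Among the vertices with non-cyclic stabilizer, choose $v_0$ so that a
Sylow $2$-subgroup $S$ of $G_0$ is as large as possible.

If $|S|=2$, then $G_0\cong D_{2m+1}$. Every $E_i$ is cyclic, because
the non-cyclic groups of Lemma 2.3(2) have order divisible by $4$. So
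the index stays of the form $(2m+1,2l,2l)$. This is (F4).

Otherwise $S\cong D_{q_0}$. We claim that \emph{$[G_i:E_i]$ is odd for
every $i$}.

Suppose not, and let $i$ be the first exception. By Sylow's theorem
and induction on $j<i$, every $2$-subgroup of $G_j$ is conjugate in
$\Delta_j$ to a subgroup of $S$. As $E_i$ lies in some such $G_j$, a
Sylow $2$-subgroup $P$ of $E_i$ lies in a conjugate
$S'\subset\Delta_{i-1}$ of $S$. It also lies properly in a Sylow
$2$-subgroup $S''$ of $G_i$. Moreover $P\ne S'$: if $G_i$ is cyclic
then so is $P$, and if $G_i$ is not cyclic then $|P|<|S''|\le|S|$.

A proper subgroup of a finite $2$-group is not its own normalizer. So
there are elements $a\in S'\setminus P$ and $b\in S''\setminus P$ that
normalize $P$. Neither lies in $E_i$, since $P$ is a Sylow subgroup of
$E_i$. Hence $ab$ has infinite order in $\Delta_{i-1}*_{E_i}G_i$.

On the other hand, $ab$ lies in a finite group. If $E_i$ is not
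cyclic, then neither is $P$, by Lemma 2.3(2), and the normalizer of
$P$ is finite by 2.1. If $E_i$ is cyclic, then $P=E_i\ne1$ and $G_i$
is cyclic, by 5.1. In this case $a$ preserves the mirror of $G_i$, so
it normalizes $G_i$, and $ab\in\langle a\rangle G_i$. This
contradiction proves the claim.

The inclusion $S\subset G_0$ has odd index too. So the index of
$\Gamma$ is obtained from $(2,2,q_0)$ by the changes in Table 2 that
have $[G:E]$ odd. These are:
\begin{enumerate}
\item[(i)] multiplying one or two even entries by an odd number;
\item[(ii)] replacing $3$ by $5$;
\item[(iii)] replacing $2,2$ by two elements of $\{3,5\}$;
\item[(iv)] replacing $2$ by $3$, which needs a vertex group $S_4$ and
hence $q_0\ge4$.
\end{enumerate}
If $q_0\ge4$, we start in (F5), and all four changes preserve (F5). If
$q_0=2$, only (i)--(iii) occur. Then every entry stays in
$\{3,5\}\cup\Lambda$ and the number of odd entries stays even, so we
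end in (F6) or (F7).

Thus, for every $p$, the index of $\Gamma$ appears in Table 1.

\para{5.4}{Uniqueness.}
We use Schwarz's classical argument; for uniformizing differential
equations over $\C_p$, see \cite[Chap.~III]{And03}. Let $\Gamma_1$ and
$\Gamma_2$ be triangle groups of Mumford type with the same index.
Normalize their quotient maps $f_j\colon\Omega_{\Gamma_j}\to\PP^1$ to
have ramification indices $e_0,e_1,e_\infty$ above $0,1,\infty$.

Write $\{f,z\}=f'''/f'-\frac32(f''/f')^2$. The quadratic differential
$\{f_j,z\}\,dz^2$ is unchanged by M\"obius transformations of $z$ or
of $f_j$. It is therefore $\Gamma_j$-invariant, and is the pull-back
of a rational quadratic differential $Q_j(t)\,dt^2$ on $\PP^1$. At a
point where $f_j$ has local degree $e$, it is holomorphic if $e=1$,
and otherwise has a double pole with leading coefficient $(1-e^2)/2$.
So the only poles of $Q_j\,dt^2$ are double poles at $0,1,\infty$,
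with leading coefficients $(e^{-2}-1)/2$ for $e=e_0,e_1,e_\infty$. The
difference $(Q_1-Q_2)\,dt^2$ has at most three poles, all simple. A
non-zero quadratic differential on $\PP^1$ has degree $-4$, so
$Q_1=Q_2$.

Local inverses of $f_1$ and $f_2$ near a point $t\ne0,1,\infty$ both
have Schwarzian derivative $-Q_1$, so they differ by a M\"obius
transformation. After conjugating $\Gamma_2$, we have $f_1=f_2$ on a
disc. The complement $U$ of the compact set
$\LL_{\Gamma_1}\cup\LL_{\Gamma_2}$ is an increasing union of connected
affinoids. By the identity theorem, $f_1=f_2$ on $U$.

Let $\gamma\in\Gamma_2$. For each $z$ in the uncountable set
$U\cap\gamma^{-1}U$ we have $f_1(\gamma z)=f_1(z)$, so
$\gamma z=\delta z$ for some $\delta\in\Gamma_1$. Since $\Gamma_1$ is
countable, one $\delta$ serves for three points, and then
$\gamma=\delta$. Hence $\Gamma_2\subset\Gamma_1$, and by symmetry the
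two groups are equal.

Consequently every non-spherical triangle group of Mumford type is
conjugate to the group of the same index constructed in \S4. This
proves both parts of the Theorem.
\qed

\sect{A}{Appendix: Comparison with Kato's amalgams}

\para{A.1}{Where the descriptions agree.}
Only the rows with a middle dihedral factor $D_h$ need discussion. Let
$D_q$ be the larger of its two amalgamated subgroups. In \cite{Kat99}
these two subgroups are required to be equal, or conjugate in $D_h$.
The exceptions are XI and XIV, where $D_{2l}$ is attached to $S_4$
along a subgroup $D_2$ of the amalgamated $D_4$. (In XI this $D_2$ is
said to meet $A_4$ trivially. That is impossible in $S_4$, and should
read $D_2\not\subset A_4$.)

If $h/q$ is odd, then $D_q(s)$ contains the reflection $s(st)^{h/q}$,
which is conjugate to $t$ in $D_h$. Using it in place of $t$ does not
change our amalgam, and puts it in Kato's form. The two descriptions
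also agree when an outer factor is $D_2$, since that factor can be
deleted.

\para{A.2}{Where they differ.}
In the remaining cases $h/q$ is even, and the two amalgams are not
isomorphic. In both of them $D_h$ is a maximal finite subgroup, and is
the only one of its isomorphism type up to conjugacy. In our amalgam,
every reflection of $D_h$ is conjugate in $D_h$ to $s$ or $t$, so it
lies in a finite subgroup not contained in $D_h$. In the printed
amalgam, the amalgamated subgroups meet only one of the two classes of
reflections of $D_h$. A reflection in the other class fixes a single
vertex of the Bass--Serre tree, so every finite subgroup containing it
lies in $D_h$.

Here is a check that does not depend on the Theorem. For $p=2$ and
index $(3,6,8)$, the printed group is $D_8*_{D_4}S_4*_{D_2}D_6$. It
cannot be embedded in $\PGL(2,\C_p)$ at all. The four reflections of
$D_4$ are conjugate in $D_8$, and they represent both classes of
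involutions of $S_4$. So the central involution of $D_6$, which lies
in $D_2$, is the square of an element $g$ of order $4$. In
$\PGL(2,\C_p)$, the element $g$ would have the same fixed points as
$Z_6$, and $\langle g,Z_6\rangle$ would be finite. But in the amalgam
every finite subgroup containing $Z_6$ lies in $D_6$, which has no
element of order $4$.

\end{document}
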